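# Completing the first law for convective flows: when does the heat define an entropy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first law for a closed convecting fluid has the same form as in equilibrium. In equilibrium the heat also has an integrating factor, which defines the entropy. We determine when this property survives convection. We first express the work through bulk integrals, for any vessel and any rate of the process. An exact entropy follows, for laminar and turbulent flows, under three conditions: the vessel keeps its shape, the external potential scales as the inverse square of the vessel's size, and the fluid has the pressure–energy relation of a monatomic gas, with a bulk viscosity that depends at most on density. We then prove that these conditions are necessary, for any Newtonian fluid, if the entropy is to exist regardless of how the sample is heated and how large it is. Rigid motions of the apparatus are the only exception. For an ideal gas with adiabatic exponent $\gamma$ in a dilating Rayleigh–Bénard cell, the part of the heat that convection makes nonintegrable is exactly $(5/3-\gamma)K\,dV/V$, where $K$ is the kinetic energy.

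## I. Introduction

Take a gas in an insulated vessel, deform the vessel slowly, and bring it back to its original shape. The gas recovers its initial energy, whatever shapes the vessel took on the way. Equilibrium thermodynamics explains this by the relation $\delta Q=T\,dS$. Now let the gas convect, with heat entering at the bottom and the same amount leaving at the top. The net heat is still zero. Does the energy still come back?

Makuch [1] established the first law needed to pose this question. For a closed fluid with macroscopic motion, the change of total energy is the sum of the net heat, the work of the walls and the work of the external field. That law leaves the wall work as an unevaluated surface integral, and does not say whether the heat has an integrating factor.

More is known for fluids at rest. The net heat, a case of the excess heat of Oono and Paniconi [2], has an integrating factor for an ideal gas in a heat flow [3]. It has none for a van der Waals gas [4]. For an ideal gas in gravity it has been written as a sum of two terms, one of which tracks the center of mass [5]. Nakagawa and Sasa treat conduction under weak gravity perturbatively [6].

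For moving fluids, an entropy describing the internal energy has been constructed for Couette flow [7]. Hołyst et al. [8] recently proposed, and tested numerically, a state function that selects among convection patterns in a fixed cell. To our knowledge, the existence of an integrating factor for the heat of Ref. [1] has remained open.

A hint comes from compressed turbulence. Without dissipation, turbulent velocities grow as the inverse size of a contracting region [9]. Davidovits and Fisch [10] observed that the sum of thermal and turbulent energy is therefore a state function in lossless isotropic compression, and that anisotropy can spoil this. Related scaling laws hold for scale-invariant quantum gases [11]. The entropy we construct carries this mechanism over to a fluid with walls, gravity and a heat current.

Our main result is the converse: no other mechanism gives a convecting fluid an entropy. We prove it for general smooth vessels, deformations, potentials, equations of state and viscosities, allowing heat to be supplied in the bulk. We treat separately an ideal gas heated only through two plates. No Boussinesq or weak-gravity approximation is made.

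## II. Balance equations of a closed fluid with moving walls

A fluid of mass $M$ fills a bounded connected vessel $V$. We use the same letter for its volume. In an external potential $\varphi$, the density, velocity and symmetric pressure tensor obey [12]

$$
\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad 
\rho\,(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\nabla\cdot P-\rho\nabla\varphi. \tag{1}
$$

The walls are impermeable, with slip or no-slip conditions. The total energy $E=K+U+\Phi$ consists of $K=\int\rho v^2/2$, $U=\int\rho u$ and $\Phi=\int\rho\varphi$. Unmarked integrals extend over the vessel. The first law of Ref. [1] reads

$$
\frac{dE}{dt}=\dot Q-\oint\hat{\mathbf n}\cdot P\cdot\mathbf v+\int\rho\,\partial_t\varphi, \tag{2}
$$

where $\dot Q=-\oint\hat{\mathbf n}\cdot\mathbf J_q$ is the net heating rate. No law for the heat flux $\mathbf J_q$ is assumed.

We remove the surface integral by the virial method [13]. Let $\mathbf w(\mathbf r,t)$ be any smooth field that equals the wall velocity on $\partial V$. For slip walls, only the normal components need agree. In both cases $\hat{\mathbf n}\cdot P\cdot\mathbf v=\hat{\mathbf n}\cdot P\cdot\mathbf w$ on the wall. Differentiating $\int\rho\mathbf v\cdot\mathbf w$ with Eq. (1) and integrating by parts gives

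$$
-\oint\hat{\mathbf n}\cdot P\cdot\mathbf v=-\int(P+\rho\mathbf{vv}):\nabla\mathbf w+\int\rho\,\mathbf w\cdot\nabla\varphi+\frac{d}{dt}\int\rho\mathbf v\cdot\mathbf w-\int\rho\mathbf v\cdot\partial_t\mathbf w. \tag{3}
$$

A *protocol* is a smooth family of vessels $V_\lambda$ and potentials $\varphi_\lambda$. The heating is controlled independently of $\lambda$. Let $\boldsymbol\xi$ be the wall displacement per unit $\lambda$, continued smoothly into the vessel, and let $\psi=\partial_\lambda\varphi$. Define the force

$$
F=\int\big[(P+\rho\mathbf{vv}):\nabla\boldsymbol\xi-\rho\,(\boldsymbol\xi\cdot\nabla\varphi+\psi)\big]. \tag{4}
$$

Put $\mathbf w=\dot\lambda\boldsymbol\xi$, with $\dot\lambda=0$ at both ends of the process. Equations (2) and (3) then give, at any rate,

$$
\Delta E=Q-\int F\,d\lambda+\mathcal R,\qquad |\mathcal R|\le\sqrt{2MK_{\max}}\int dt\,\max_{\mathbf r}|\partial_t\mathbf w|. \tag{5}
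$$

Here $\mathcal R$ is the time integral of the last term of Eq. (3), estimated by the Cauchy–Schwarz inequality. If a given schedule is stretched to duration $t_d$ and $K$ stays bounded, then $\mathcal R=O(1/t_d)$, however irregular the flow is.

In a steady state, Eq. (1) shows that $F=\oint\hat{\mathbf n}\cdot P\cdot\boldsymbol\xi-\int\rho\psi$. So $F$ does not depend on how $\boldsymbol\xi$ is continued. The same holds for long-time averages of turbulent states with bounded energy. A quasistatic process follows a family of such states, and its heat is the differential form

$$
\delta Q=dE+F\,d\lambda. \tag{6}
$$

Suppose that $\delta Q=\Theta\,dS$ with $\Theta\ne0$, on a family where $E$ and $\lambda$ vary independently. At fixed $\lambda$ we have $dE=\Theta\,dS$, so locally $S=S(E,\lambda)$ and $F=S_\lambda/S_E$. Hence

$$
F=f(E,\lambda). \tag{7}
$$

Conversely, Eq. (7) makes $\delta Q$ a nonvanishing form in two variables, which always has a local integrating factor. We therefore call the heat *integrable* on a set of states if Eq. (7) holds there with a smooth $f$. This criterion was used for conduction in Ref. [4].

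Unless stated otherwise, the fluid is Newtonian:

$$
P=p\mathbf 1-\tau(\mathbf v),\qquad \tau(\mathbf v)=2\mu D(\mathbf v)+\left(\zeta-\tfrac23\mu\right)(\nabla\cdot\mathbf v)\mathbf 1, \tag{8}
$$

where $D$ denotes the symmetric part of the gradient. We assume nonzero thermal expansion, so that $(\rho,p)$ label the local state. The energy density $\varepsilon=\rho u$ and the viscosities $\mu>0$ and $\zeta\ge0$ are arbitrary smooth functions of $(\rho,p)$, with $\varepsilon_p\ne0$. Subscripts $\rho$ and $p$ denote partial derivatives.

## III. Global heat differential

### A. Scale-invariant processes

Consider the following conditions.

**(i)** The vessel changes only by a rigid motion and a dilation by a factor $L(\lambda)$. No-slip walls move with this map.

**(ii)** The function $L^2\varphi$ is carried along by the same map, up to an additive constant.

**(iii)** The fluid satisfies $\varepsilon=\frac32p+q\rho+\varepsilon_0$, with constants $q$ and $\varepsilon_0$, and $\zeta_p=0$.

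For uniform gravity, (ii) requires $gL^3$ to be constant. A monatomic ideal gas satisfies (iii) with $q=\varepsilon_0=\zeta=0$.

The additive constant in (ii) cancels from $\delta Q$, so we drop it. With $c=2\,d\ln L/d\lambda$, the first two conditions become

$$
D(\boldsymbol\xi)=\tfrac c2\mathbf 1,\qquad \boldsymbol\xi\cdot\nabla\varphi+\psi=-c\varphi. \tag{9}
$$

Inserting these and the formula for $\varepsilon$ into Eq. (4) gives

$$
F=c\,(E-qM-\varepsilon_0V)-\tfrac32c\,Z,\qquad Z=\int\zeta\,\nabla\cdot\mathbf v. \tag{10}
$$

For $\zeta=\zeta(\rho)$, the continuity equation gives $Z=-\frac{d}{dt}\int\rho H(\rho)$ with $H'=\zeta/\rho^2$. Thus $Z$ vanishes in steady states. Its time average also vanishes whenever $\int\rho H$ stays bounded. Since $c\,d\lambda=\frac23\,dV/V$, we obtain

$$
\delta Q=V^{-2/3}\,d\left[V^{2/3}\left(E-qM-\tfrac25\varepsilon_0V\right)\right]. \tag{11}
$$

The heat is therefore integrable on all steady and turbulent states, for any heating and any shear viscosity. For $N$ atoms of an ideal gas, with $\varphi\ge0$,

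$$
\delta Q=T^*dS^*,\qquad T^*=\frac{2E}{3Nk_B},\qquad S^*=\tfrac32Nk_B\ln\left(EV^{2/3}\right)+\text{const}. \tag{12}
$$

Without gravity and flow, this is the entropy of Ref. [3]. If $L$ is constant, then $c=0$ and $\delta Q=dE$ for every fluid.

For the monatomic gas there is also a finite-rate statement, which uses only $\operatorname{tr}P=2\rho u$. Take a pure dilation obeying (ii), and set $y=L^2$ and $I=\int\rho r^2$. Equations (2) and (3) with $\mathbf w=(\dot L/L)\mathbf r$ give

$$
\frac{d}{dt}(yE)=y\dot Q+\tfrac14\dot y\,\ddot I.
$$

Let $\dot y$ and $\ddot y$ vanish at both ends of the process, and let the vessel lie in the ball $r\le r_0L$. Two integrations by parts yield

$$
\left|\Delta(L^2E)-\int L^2\dot Q\,dt\right|\le\frac{Mr_0^2}{4}\int y\left|\frac{d^3y}{dt^3}\right|dt=O(t_d^{-2}). \tag{13}
$$

The bound does not involve the flow. When $\dot Q=0$, the quantity $EV^{2/3}$ is thus an adiabatic invariant even if the fluid crosses bifurcations or becomes turbulent.

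### B. Rayleigh–Bénard cell

We now take a box with edges $L_x,L_y,L_z$, and $\varphi=gz$ with $g>0$ and $z$ measured from the bottom. The plates have temperatures $T_1$ and $T_2$, the side walls are insulated, and Fourier's law holds. The gas is ideal, with $p=\rho RT=(\gamma-1)\rho u$, $u=c_vT$ and constant viscosities.

The protocol stretches the box uniformly along each axis, so that $\xi_i=x_i\,d\ln L_i/d\lambda$. Impermeability gives $\int\partial_iv_i=0$ for each $i$ separately, so the viscous stress drops out of Eq. (4). With $K_i=\int\rho v_i^2/2$, we find

$$
F\,d\lambda=(\gamma-1)U\,d\ln V+2\sum_iK_i\,d\ln L_i-\Phi\,d\ln(gL_z).
$$

Eliminate $U=E-K-\Phi$, and define $T^*=E/(Mc_v)$ and $S^*=Mc_v\ln(EV^{\gamma-1})$. Then

$$
\delta Q=T^*dS^*+\sum_iK_i\,d\ln\frac{L_i^2}{V^{\gamma-1}}-\Phi\,d\ln\left(gL_zV^{\gamma-1}\right). \tag{14}
$$

This Gibbs relation is exact for steady and time-averaged states at any Rayleigh number. For a gas at rest in a fixed box it becomes $\delta Q=dU+g\,d(\Phi/g)$, as in Refs. [5, 8].

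To test integrability, we first show that $E$ and $\Phi$ are independent functions of $(T_1,T_2)$ on conduction states near equilibrium. Let $m$ be the mass above a given level, so that $p=p_{\rm top}+gm/(L_xL_y)$. Then

$$
U=c_v\int T\,dm,\qquad V=R\int\frac Tp\,dm,\qquad(\gamma-1)U=p_{\rm top}V+\Phi.
$$

Suppose that a first-order change $\tilde T$ of an isothermal state preserves $E$ and $\Phi$. It then preserves $U$ and $p_{\rm top}$, so $\int\tilde T\,dm=\int\tilde Tp^{-1}dm=0$. By Fourier's law, $\tilde T$ is affine in $z$. If it is not identically zero, it changes sign exactly once, at some $m_0$. Then $\tilde T\,[p^{-1}-p(m_0)^{-1}]$ has a fixed sign and cannot integrate to zero. This contradiction proves the independence.

It follows that the heat is integrable on conduction states if and only if $gL_zV^{\gamma-1}$ is constant. For a dilation satisfying this condition, Eq. (14) reduces to

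$$
\delta Q=T^*dS^*+\left(\tfrac53-\gamma\right)K\,\frac{dV}{V}. \tag{15}
$$

For $\gamma\ne5/3$, every convective state therefore exerts a different force from the equilibrium state of the same energy. The entropy of conduction extends to all convective states if $\gamma=5/3$, and to none otherwise.

This answers the opening question for the cell. At zero net heat,

$$
d\ln(EV^{\gamma-1})=-\left(\tfrac53-\gamma\right)\frac KE\,d\ln V.
$$

Air that expands while convecting and is recompressed at rest returns with less energy, whereas helium returns with the same energy. The relative effect is of the order of the squared Mach number. It does not conflict with the second law, because heat flows between the plates during the cycle.

## IV. Conditions for the existence of a global entropy

We return to a general fluid and a general protocol, and derive (i)–(iii) from integrability. We assume that $\partial V$ and $\varphi$ are smooth and that $\nabla\varphi\ne0$ on a dense subset of $V$. For slip walls we exclude vessels of revolution, in which the fluid can spin freely.

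As in Ref. [1], the heat flux is not tied to a constitutive law. It may include radiative heating and cooling of the bulk. Every steady solution of Eq. (1) is then a steady state, since $\mathbf J_q$ can be chosen to satisfy the local energy balance. Treating the heat supply as a free control goes back to Coleman and Noll [14].

A *rest state* has $\mathbf v=0$, $p_0=\mathcal P(\varphi)$ and $\rho_0=-\mathcal P'(\varphi)>0$, with a smooth profile $\mathcal P$. Equilibrium is an example.

The *apparatus of size $\ell$* consists of the vessel $\ell V_\lambda$, the potential $\varphi_\lambda(\mathbf r/\ell)$ and a mass $\ell^3M$ of the same fluid. We divide lengths and velocities by $\ell$, and $E$ and $F$ by $\ell^3$. The steady equations become

$$
\nabla\cdot(P+\ell^2\rho\mathbf{vv})+\rho\nabla\varphi=0,\qquad\nabla\cdot(\rho\mathbf v)=0. \tag{16}
$$

In $E$ and $F$, the size likewise appears only as a factor $\ell^2$ in front of $\rho v^2/2$ and $\rho\mathbf{vv}$. Rest states are the same for all sizes.

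We fix $\lambda$ and assume that, for two different sizes, the heat is integrable on the steady states near one rest state. Nearness is measured in the Hölder norms $\rho,\mathbf v\in C^{2,\alpha}$ and $p\in C^{1,\alpha}$, with $0<\alpha<1$.

### A. Steady states near rest

The left side of Eq. (16) is a smooth map on fields that have mass $M$ and satisfy the wall conditions. It takes values in $C^\alpha\times C^{1,\alpha}$, and its second component has zero mean. Its derivative at the rest state is independent of $\ell$:

$$
\mathcal A(\tilde\rho,\tilde p,\tilde{\mathbf v})=\big(\nabla\tilde p-\nabla\cdot\tau(\tilde{\mathbf v})+\tilde\rho\nabla\varphi,\ \nabla\cdot(\rho_0\tilde{\mathbf v})\big). \tag{17}
$$

We use the standard theory of the Stokes system with no-slip or slip conditions [15]. On a smooth bounded domain this system, with any smooth lower-order terms, is Fredholm in these spaces. Its range is the annihilator of the solutions of the homogeneous adjoint problem, and adjoint solutions with smooth data are smooth. The part of $\mathcal A$ acting on $(\tilde p,\tilde{\mathbf v})$ is of this type, as one sees by taking $[\tilde p-(\zeta+\mu/3)\nabla\cdot\tilde{\mathbf v}]/\mu$ as the pressure.

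We claim that $\mathcal A$ is onto. Its range is closed. Any functional annihilating the range is given by a smooth pair $(\boldsymbol\eta,\chi)$, where $\boldsymbol\eta$ obeys the wall conditions. We test this pair against each field in turn.

- Varying $\tilde p$ gives $\nabla\cdot\boldsymbol\eta=0$.
- Varying $\tilde\rho$ at zero mean shows that $\boldsymbol\eta\cdot\nabla\varphi$ is constant. The constant vanishes because $\int\boldsymbol\eta\cdot\nabla\varphi=0$. Since $\rho_0$ is a function of $\varphi$, we get $\nabla\cdot(\rho_0\boldsymbol\eta)=0$.
- Taking $\tilde{\mathbf v}=\boldsymbol\eta$ now gives $\int\mu|D(\boldsymbol\eta)|^2=0$. So $\boldsymbol\eta$ is a rigid motion, and the wall conditions force $\boldsymbol\eta=0$.

It follows that $\chi$ is constant, so the functional is zero and the claim holds.

The Stokes part has finite-dimensional kernel and cokernel, so $\mathcal A$ has a bounded right inverse. By the implicit function theorem, the nearby steady states form a smooth manifold for each $\ell$. Every solution $X=(\tilde\rho,\tilde p,\tilde{\mathbf v})$ of $\mathcal AX=0$ is tangent to a smooth curve of exact steady states.

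### B. Short-wave convection

We need a supply of such solutions. Let $a$ be smooth and compactly supported in $V$, and let $\mathbf e$ be a unit vector. Set

$$
\theta=k\,\mathbf e\cdot\mathbf r,\qquad\mathbf b=\nabla\varphi-(\mathbf e\cdot\nabla\varphi)\mathbf e.
$$

For large $k$ there are exact solutions of $\mathcal AX=0$ with

$$
\tilde\rho=a\cos\theta+O(k^{-3}),\qquad\tilde p=O(k^{-1}),\qquad\tilde{\mathbf v}=-\frac{a\,\mathbf b}{\mu k^2}\cos\theta+O(k^{-3}), \tag{18}
$$

uniformly in $V$. Their first-order energy change is $\tilde E=O(k^{-3})$.

They follow from the usual WKB construction. A residual $\operatorname{Re}[(k^{-j}\mathbf f,\ k^{-j-1}h)e^{i\theta}]$ in Eq. (17) is cancelled at leading order by adding $\operatorname{Re}(k^{-j-1}\pi e^{i\theta})$ to $\tilde p$ and $\operatorname{Re}(k^{-j-2}\mathbf y e^{i\theta})$ to $\tilde{\mathbf v}$, where

$$
i\pi\mathbf e+\mu\mathbf y+(\zeta+\mu/3)(\mathbf e\cdot\mathbf y)\mathbf e=-\mathbf f,\qquad i\rho_0\,\mathbf e\cdot\mathbf y=-h.
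$$

This algebraic system is uniquely solvable. What remains is a finite sum of compactly supported residuals of the same form, with larger $j$.

We start from $\tilde\rho=a\cos\theta$, that is, from $j=0$, $\mathbf f=a\nabla\varphi$ and $h=0$. This gives $\mathbf y=-a\mathbf b/\mu$. After finitely many steps, the residual is $O(k^{-3})$ in the Hölder norms. Integrals of the oscillating terms against smooth functions decay faster than any power of $k$. We may therefore subtract the mean of $\tilde\rho$ and remove the remaining residual with the right inverse of $\mathcal A$. This proves Eq. (18) and the estimate of $\tilde E$.

### C. Shape of the vessel

By assumption, $F=f(E)$ for each of the two sizes. The function $f$ is the same for both. Indeed, it is fixed by the rest states $(\rho_0,p_0+\text{const})$, along which $E$ changes at the nonzero rate $\int\varepsilon_p$. Let $c=f'(E_0)$, where $E_0$ is the energy of the chosen rest state.

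The derivative of $F-cE$ vanishes on the kernel of $\mathcal A$, so Lagrange multipliers exist for Eq. (16). They solve the adjoint Stokes problem with smooth data, and so are smooth. They do not depend on $\ell$.

The multiplier of the momentum equation vanishes on a no-slip wall and is tangent to a slip wall. After an integration by parts, its only effect is to change the continuation of $\boldsymbol\xi$ in Eq. (4). We adopt this continuation, and write $\chi$ for the other multiplier, with a suitable sign. The functional

$$
\begin{aligned}
\mathcal L=\int\big[\,&p\,\nabla\cdot\boldsymbol\xi-\tau(\mathbf v):\nabla\boldsymbol\xi-c\varepsilon-\rho\,(\boldsymbol\xi\cdot\nabla\varphi+\psi+c\varphi)\\
&+\rho\mathbf v\cdot\nabla\chi+\ell^2\rho\,\mathbf v\cdot B\mathbf v\,\big],\qquad B=D(\boldsymbol\xi)-\tfrac c2\mathbf 1,
\end{aligned} \tag{19}
$$

equals $F-cE$ on steady states. At the rest state, it is stationary under all variations that preserve the mass and the wall conditions. Varying $p$ and $\rho$ gives

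$$
\nabla\cdot\boldsymbol\xi=c\,\varepsilon_p,\qquad\boldsymbol\xi\cdot\nabla\varphi+\psi+c\,(\varphi+\varepsilon_\rho)=\text{const}. \tag{20}
$$

Expand $\mathcal L=f(E)-cE$ to second order along a curve of steady states with tangent $X$. By stationarity, the second-order corrections to the fields do not contribute. We obtain

$$
\mathcal Q(X)+\ell^2\int\rho_0\,\tilde{\mathbf v}\cdot B\tilde{\mathbf v}=\tfrac12f''(E_0)\tilde E^2, \tag{21}
$$

where the quadratic form $\mathcal Q$ is independent of $\ell$. Since this holds for two sizes, the integral vanishes for every $X$. Insert Eq. (18), multiply by $k^4$ and let $k\to\infty$. The result is

$$
\int\rho_0\,\mu^{-2}a^2\,\mathbf b\cdot B\mathbf b=0. \tag{22}
$$

For an ideal gas with constant $\gamma$ and constant viscosities, one size is enough. In that case $\mathcal Q=\int\tilde\rho\,\tilde{\mathbf v}\cdot\nabla\chi$. Order $k^{-2}$ of Eq. (21) gives $\mathbf b\cdot\nabla\chi=0$ for every $\mathbf e$, so $\nabla\chi=0$ and $\mathcal Q=0$. Order $k^{-4}$ then gives Eq. (22).

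Since $a$ is arbitrary, $\mathbf b\cdot B\mathbf b=0$ at every point and for every $\mathbf e$. Let $\mathbf t$ be a unit vector with $\mathbf t\cdot\nabla\varphi\ne0$. Choosing $\mathbf e\perp\mathbf t$ in a plane containing $\mathbf t$ and $\nabla\varphi$ gives $\mathbf b=(\mathbf t\cdot\nabla\varphi)\mathbf t$. Hence $\mathbf t\cdot B\mathbf t=0$ for a dense set of directions, at a dense set of points. By continuity, $B=0$.

Thus $\boldsymbol\xi$ is the sum of $\frac c2\mathbf r$ and a rigid motion, which is condition (i). In particular, $c=\frac23\,d\ln V/d\lambda$. If $c=0$, Eq. (20) gives (ii) at once. From now on we take $c\ne0$.

### D. Potential and fluid

The argument above applies at every nearby rest state. The number $c$ is the same for all of them. So is $\boldsymbol\xi$, because two such fields would differ by a rigid motion obeying the wall conditions.

Choose any level $h$ of $\varphi$, and a second level $h'$ strictly between its extremes. Small changes of $\mathcal P$ near $h$ vary the pair $(\rho_0,p_0)$ at $h$ over an open set and leave it unchanged at $h'$. The mass can be restored by a monotone change of $\mathcal P$ near an extreme level other than $h$.

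The first of Eqs. (20) gives $\varepsilon_p=3/2$ on this open set. The second shows that the difference of $\varepsilon_\rho$ between the levels $h$ and $h'$ is the same for all these rest states. So $\varepsilon_\rho$ is constant on the open set. The values taken by the original rest state form a connected curve, and near this curve

$$
\varepsilon=\tfrac32p+q\rho+\varepsilon_0.
$$

The second of Eqs. (20) now reduces to condition (ii).

Only the bulk viscosity remains. Equation (10) now holds up to a constant, so $Z$ is a function of $E$. It vanishes on rest states, and hence on all nearby steady states.

With $\vartheta=1/\rho$, the continuity equation gives $Z=\int\rho\mathbf v\cdot\zeta\nabla\vartheta$. A steady mass flux is orthogonal to all gradients, and $\zeta_0\nabla\vartheta_0$ is a gradient because both $\zeta_0$ and $\vartheta_0$ are functions of $\varphi$. The second-order coefficient of $Z$ along a curve with tangent $X$ is therefore

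$$
\int\rho_0\tilde{\mathbf v}\cdot\big(\tilde\zeta\,\nabla\vartheta_0-\tilde\vartheta\,\nabla\zeta_0\big)=-\int\zeta_p\,\tilde{\mathbf v}\cdot\big(\tilde\rho\,\nabla\varphi+\tilde p\,\nabla\ln\rho_0\big). \tag{23}
$$

Here the terms containing $\zeta_\rho$ cancel, and we used $\nabla p_0=-\rho_0\nabla\varphi$. This coefficient must vanish. Inserting Eq. (18), multiplying by $k^2$ and letting $k\to\infty$ gives $\int\zeta_p\,a^2|\mathbf b|^2/\mu=0$ for all $a$ and $\mathbf e$. So $\zeta_p=0$ on the rest state, and likewise on all nearby ones. This completes condition (iii).

Together with Sec. III A, we have obtained the main result.

> **Theorem.** Under the assumptions of this section, suppose that at each $\lambda$ the heat is integrable on the steady states near a rest state, for two different sizes of the apparatus. Then (i) and (ii) hold. Wherever $dV/d\lambda\neq0$, the fluid also satisfies (iii) near the densities and pressures of that rest state. For an ideal gas with constant $\gamma$ and constant viscosities, one size suffices.
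>
> Conversely, (i)–(iii) imply Eq. (11) for every size and for all steady and time-averaged states, however far from equilibrium. If the volume is constant, (i) and (ii) alone imply $\delta Q=dE$.

In particular, under uniform gravity of fixed strength, no fluid has such an entropy for any process that changes the volume or shape of its vessel. Polyatomic ideal gases and van der Waals fluids have none for such processes, however the potential is adjusted. With several mechanical parameters, the theorem applies to each curve in the parameter space.

## V. Summary

We have evaluated the work in the first law for convective flows and determined when the resulting heat has an integrating factor. The answer has a simple interpretation. Under dilation, macroscopic motion exerts a pressure equal to two thirds of its energy density. Under any other strain, the force it exerts depends on its direction. An entropy requires the force to be the same however the energy is shared among its kinetic, internal and potential forms. This is possible only for dilations, and only when all three forms scale as $L^{-2}$. In that case the entropy is exact even in turbulence.

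Two limitations remain. The general necessity proof allows heating in the bulk. For heating through the plates alone, we have settled the dilating ideal-gas cell, but not the classification for all fluids and vessels. For fluids other than ideal gases with constant viscosities, the proof also leaves room for one exceptional size of a given apparatus.

When no entropy exists, Eq. (14) still gives the heat absorbed by an ideal-gas cell in terms of five global energies: $U$, $\Phi$ and the three $K_i$. It can be tested in compressible simulations without evaluating any stress at the wall.

## References

[1] K. Makuch, *Tailoring the first law of thermodynamics for convective flows*, Phys. Fluids **36**, no. 11 (2024); arXiv:2408.08649.

[2] Y. Oono and M. Paniconi, Prog. Theor. Phys. Suppl. **130**, 29 (1998).

[3] R. Hołyst, K. Makuch, A. Maciołek, and P. J. Żuk, J. Chem. Phys. **157**, 194108 (2022).

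[4] R. Hołyst, K. Makuch, K. Giżyński, A. Maciołek, and P. J. Żuk, *Steady thermodynamic fundamental relation for the interacting system in a heat flow*, arXiv:2301.12732.

[5] R. Hołyst, P. J. Żuk, K. Makuch, A. Maciołek, and K. Giżyński, Entropy **25**, 1483 (2023).

[6] N. Nakagawa and S.-i. Sasa, *Global thermodynamics for heat-conducting fluids under weak gravity*, arXiv:2605.31233.

[7] K. Makuch, R. Hołyst, K. Giżyński, A. Maciołek, and P. J. Żuk, J. Chem. Phys. **159**, no. 19 (2023); arXiv:2307.15457.

[8] R. Hołyst, P. J. Żuk, K. Giżyński, J. Wróbel, A. Maciołek, and P. V. E. McClintock, *Thermodynamic selection of stationary Rayleigh-Bénard flow states with slip and no-slip boundaries*, arXiv:2510.05389.

[9] B. Robertson and P. Goldreich, *Adiabatic heating of contracting turbulent fluids*, Astrophys. J. Lett. **750**, L31 (2012).

[10] S. Davidovits and N. J. Fisch, *Modeling turbulent energy behavior and sudden viscous dissipation in compressing plasma turbulence*, arXiv:1710.05348.

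[11] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006); D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).

[12] S. R. de Groot and P. Mazur, *Non-Equilibrium Thermodynamics* (Dover, 1984).

[13] S. Chandrasekhar, *Ellipsoidal Figures of Equilibrium* (Yale University Press, 1969).

[14] B. D. Coleman and W. Noll, Arch. Ration. Mech. Anal. **13**, 167 (1963).

[15] S. Agmon, A. Douglis, and L. Nirenberg, Commun. Pure Appl. Math. **17**, 35 (1964); V. A. Solonnikov and V. E. Ščadilov, Proc. Steklov Inst. Math. **125**, 186 (1973).
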